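\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\brick}{\mathsf{brick}}
\DeclareMathOperator{\mods}{\mathsf{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\arc}{\mathrm{arc}}
\newcommand{\weak}{\mathrm{weak}}
\newcommand{\pmw}{{+}{-}}
\newcommand{\mpw}{{-}{+}}

\title[Sign changes and weak exceptional sequences]{Sign changes and weak exceptional sequences over preprojective algebras of type A}
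\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 16G10}

\begin{document}

\begin{abstract}
Hanson and You classified the weak exceptional sequences over preprojective algebras of type A, and over certain quotients, by clockwise-ordered arc diagrams. We give a short proof of their theorem. Two arcs determine a word in the letters $+$ and $-$, and the corresponding bricks form a weak exceptional pair exactly when this word has no change of sign. The proof counts the equations in one linear system and constructs no extensions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a field and $\Lambda$ a finite-dimensional $K$-algebra. A sequence $(X_k,\ldots,X_1)$ of $\Lambda$-modules is \emph{weak exceptional} if each term has endomorphism ring $K$ and no self-extensions, and if $\Hom_\Lambda(X_s,X_t)$ and $\Ext^1_\Lambda(X_s,X_t)$ vanish for $s<t$. Over the path algebra of an acyclic quiver these are the usual exceptional sequences, and their length is at most the number of vertices \cite{CB93}. Over other algebras they can be longer, since nothing is asked of the higher Ext-spaces.

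The preprojective algebra $\Pi(A_n)$ is one algebra for which all such sequences are known. Its bricks are indexed by ``arcs'' on $n+1$ nodes \cite{Asa22,BCZ19,Miz22}, and the same holds for a family of quotients $\Pi(A_n,S)$, the smallest of which is a gentle algebra $R$. The main theorem of Hanson and You \cite[Theorem~6.9]{HY24} says that, for every $S$, the weak exceptional sequences correspond to the ``clockwise-ordered arc diagrams''. The case of pairs goes back to Barnard and Hanson's work on semibrick pairs \cite{BH22}, and the diagrams also appear in Hanson's description of $\tau$-exceptional sequences \cite{Han26}.

The proof in \cite{HY24} starts from the basis of graph maps between string modules \cite{CB89} and matches it with the crossings of arcs in minimal position. It then treats $\Ext^1$ over $\Pi(A_n)$ with Crawley-Boevey's formula \cite{CB00} and a case-by-case evaluation of a bilinear form. For the quotients it uses the bases of Ext-spaces over gentle algebras from \cite{BDMTY20,CPS21}, on which \cite{BH22} also draws.

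In this paper we prove the same theorem (Theorem~\ref{thm:main}), for every $S$ and every field, without any of these tools. A central element reduces the question to $R$ (Lemma~\ref{lem:central}). Over $R$, a morphism between two bricks is a solution of a linear system with at most one equation at each node, and $\Ext^1$ is the cokernel of that same system. To describe the system, write $+$ at a node if the first arc is forced to lie above the second there, and $-$ if it is forced to lie below. With a suitable convention at common endpoints, $\dim\Hom$ is the number of changes from $+$ to $-$, and $\dim\Ext^1_R$ is the number of changes from $-$ to $+$ (Propositions~\ref{prop:hom} and~\ref{prop:ext}). Both vanish exactly when one arc stays on one side of the other, and this is the clockwise condition (Lemma~\ref{lem:clockwise}). The only representation-theoretic result we quote is the classification of modules over string algebras \cite{BR87}, which serves only to recover the known list of bricks. We also reprove the sharp bound $2n-2$ on the length of a sequence (Corollary~\ref{cor:length}).

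Several ingredients come from earlier work. The central element is the one that Demonet, Iyama, Reading, Reiten, and Thomas use to compare the bricks of $\Pi(A_n)$ and $R$ \cite[proof of Proposition~6.7]{DIRRT23}; reduction by central elements in $\tau$-tilting theory is due to Eisele, Janssens, and Raedschelders \cite{EJR18}. Arcs are compared node by node in \cite[Lemma~4.8]{HY24} and in \cite{Han26}, and our two dimension formulas restate counts found in \cite{BCZ19,BH22,HY24,Miz22}. Our contribution is the argument, in particular the observation that Lemma~\ref{lem:local} turns the computation of $\Ext^1$ into a count of the equations for $\Hom$. The explicit bases of Ext-spaces in \cite[Theorem~5.10]{HY24} are neither used nor reproved.

\section{Bricks and weak exceptional sequences}\label{sec:background}

Let $\Lambda=KQ/I$ with $I$ admissible. Paths are composed from left to right, and $\mods\Lambda$ is the category of finite-dimensional right modules. We view a module $X$ as a representation, with a space $X_v$ for each vertex and a map $X_a\colon X_v\to X_{v'}$ for each arrow $a\colon v\to v'$. A \emph{brick} is a module whose endomorphism ring is a division algebra, and $\brick(\Lambda)$ is the set of bricks up to isomorphism. The following notion is due to Sen; see \cite[Definition~2.1]{HY24}.

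\begin{definition}\label{def:weak}
A sequence $(X_k,\ldots,X_1)$ in $\mods\Lambda$ is a \emph{weak exceptional sequence} if
\begin{enumerate}
\item $\End_\Lambda(X_s)\cong K$ and $\Ext^1_\Lambda(X_s,X_s)=0$ for all $s$, and
\item $\Hom_\Lambda(X_s,X_t)=0=\Ext^1_\Lambda(X_s,X_t)$ for all $s<t$.
\end{enumerate}
We write $\weak(\Lambda,k)$ for the set of such sequences of length $k$, up to isomorphism of the terms.
\end{definition}

We will use the usual matrix description of $\Hom$ and $\Ext^1$. Given $X,Y\in\mods\Lambda$, put $C=\bigoplus_v\Hom_K(X_v,Y_v)$. Let $Z$ be the vector space of families of linear maps $c_a\colon X_v\to Y_{v'}$, one for each arrow $a\colon v\to v'$, such that the matrices
$\left(\begin{smallmatrix}Y_a&c_a\\0&X_a\end{smallmatrix}\right)$
make the spaces $Y_v\oplus X_v$ into a $\Lambda$-module. Define $\delta\colon C\to Z$ by $\delta(f)_a=Y_af_v-f_{v'}X_a$. Choosing a linear splitting at each vertex puts any extension of $X$ by $Y$ in the above form, and changing the splittings alters $(c_a)$ by an arbitrary element of $\delta(C)$. Hence
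\begin{equation}\label{eq:complex}
\Hom_\Lambda(X,Y)=\ker\delta,\qquad \Ext^1_\Lambda(X,Y)\cong\coker\delta.
\end{equation}

\section{Preprojective algebras and their quotients}\label{sec:preproj}

In this section, we define the algebras, reduce to their gentle quotient, and recall the arc model for bricks.

\begin{definition}
Let $\overline{A_n}$ be the quiver with vertices $1,\ldots,n$ and arrows $a_i\colon i\to i+1$ and $a_i^*\colon i+1\to i$ for $1\le i<n$. The \emph{preprojective algebra} $\Pi(A_n)$ is the quotient of $K\overline{A_n}$ by the relations
\[
a_1a_1^*=0,\qquad a_ia_i^*=a_{i-1}^*a_{i-1}\quad(1<i<n),\qquad a_{n-1}^*a_{n-1}=0.
\]
For $S\subseteq\{2,\ldots,n-1\}$, the algebra $\Pi(A_n,S)$ has the further relations $a_ia_i^*=0$ for $i\in S$. We write $R=\Pi(A_n,\{2,\ldots,n-1\})$. Thus $R$ is defined by $a_ia_i^*=0=a_i^*a_i$ for all $i$.
\end{definition}

From now on we fix $S$ and set $\Lambda=\Pi(A_n,S)$. We regard $\mods R$ as a full subcategory of $\mods\Lambda$, so Hom-spaces need no subscript.

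\begin{lemma}\label{lem:central}\
\begin{enumerate}
\item Every brick over $\Lambda$ is an $R$-module.
\item Let $X,Y\in\mods R$. If $\Hom(X,Y)=0$, or if $X=Y$ is a brick, then $\Ext^1_\Lambda(X,Y)=\Ext^1_R(X,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Following \cite{DIRRT23}, consider $z=\sum_i a_ia_i^*=\sum_i a_i^*a_i\in\Lambda$. It is a sum of cycles and satisfies $za_i=a_ia_i^*a_i=a_iz$ and $za_i^*=a_i^*a_ia_i^*=a_i^*z$, so it is central. Also $\Lambda/(z)=R$. On any module $M$, the action of $z$ on $M_v$ factors through $M_{v-1}$ (where $M_0=0$). Hence $z$ kills the first nonzero space $M_v$.

(1) On a brick, $z$ acts as a noninvertible endomorphism, and so as zero.

(2) Let $0\to Y\to E\to X\to0$ be exact in $\mods\Lambda$. Since $z$ kills $X$ and $Y$, its action on $E$ is a composite $E\twoheadrightarrow X\xrightarrow{h}Y\hookrightarrow E$ of module maps. If $\Hom(X,Y)=0$, then $h=0$. If $X=Y$ is a brick, then $E$ and $X$ have the same support, so $h$ kills the first nonzero space of $X$, and again $h=0$. In both cases $E$ is an $R$-module.
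\end{proof}

\begin{definition}\label{def:arc}
The \emph{nodes} are the points $0,1,\ldots,n$ on the horizontal axis of the plane. An \emph{arc} is (the graph of) a continuous function $\gamma\colon[l,r]\to\mathbb R$, where $l=l(\gamma)<r=r(\gamma)$ are nodes, which vanishes at $l$ and $r$ and at no other node. Two arcs are equivalent if they have the same endpoints and the same sign at each node. We write $\arc(n)$ for the set of equivalence classes, which we also call arcs.

The $R$-module $M(\gamma)$ has $K$ at the vertices $v$ with $l<v\le r$ and $0$ elsewhere. For $l<i<r$, the arrow $a_i$ acts as $1$ if $\gamma(i)<0$, and $a_i^*$ acts as $1$ if $\gamma(i)>0$. All other arrows act as $0$.
\end{definition}

One should picture the vertex $v$ as the gap between the nodes $v-1$ and $v$, and the arrows $a_i,a_i^*$ as sitting at the node $i$. The next result is known \cite{Asa22,BCZ19,DIRRT23,Miz22}; we include the short derivation.

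\begin{proposition}\label{prop:bricks}
The map $\gamma\mapsto M(\gamma)$ is a bijection $\arc(n)\to\brick(\Lambda)$. We denote its inverse by $\sigma$.
\end{proposition}

\begin{proof}
Each $M(\gamma)$ has only scalar endomorphisms, and its isomorphism class determines $\gamma$. By Lemma~\ref{lem:central}(1), it remains to show that every indecomposable $R$-module is some $M(\gamma)$. Now $R$ is a string algebra, so each indecomposable is a string module or a band module \cite[Section~3]{BR87}. A string cannot turn around in $\overline{A_n}$, since it would then contain a letter followed by its inverse, a $2$-cycle, or the inverse of a $2$-cycle. Therefore there are no bands, and the string modules are the modules $M(\gamma)$.
\end{proof}

\section{Morphisms between bricks}\label{sec:hom}

In this section and the next, we fix $\gamma,\rho\in\arc(n)$ and put
\[
X=M(\gamma),\qquad Y=M(\rho),\qquad p=\max\{l(\gamma),l(\rho)\},\qquad q=\min\{r(\gamma),r(\rho)\}.
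\]
If $p>q$, the arcs have disjoint domains. If $p=q$, one arc ends where the other begins, and this node is called a \emph{contested endpoint}. A common left endpoint or a common right endpoint is called \emph{shared}.

\begin{definition}\label{def:word}
Suppose $p<q$. Label each node $i\in[p,q]$ by $+$, $0$, or $-$ according as $\sgn\gamma(i)$ is greater than, equal to, or less than $\sgn\rho(i)$, with one exception: a shared left endpoint is labeled $+$ and a shared right endpoint is labeled $-$. In particular, $p$ and $q$ have nonzero labels. The \emph{sign word} $w(\gamma,\rho)$ is the list of nonzero labels, read from left to right.

If $p=q$ we set $w(\gamma,\rho)=\mpw$, and if $p>q$ we let $w(\gamma,\rho)$ be the empty word.
\end{definition}

Let $\delta\colon C\to Z$ be the map of Section~\ref{sec:background} for $X$ and $Y$ over $R$. An element $f\in C$ consists of scalars $f_v$ for $p<v\le q$, and we put $f_v=0$ for every other integer $v$. Let $\delta_i(f)$ be the pair of components of $\delta(f)$ at $a_i$ and $a_i^*$, with $\delta_0=\delta_n=0$. Since $\delta_i(f)$ depends only on $f_i$ and $f_{i+1}$, we have $\delta_i=0$ for $i\notin[p,q]$.

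\begin{lemma}\label{lem:equations}
Suppose $p<q$, and let $i\in[p,q]$ be a node. Then $\delta_i(f)=0$ is equivalent to the single equation
\[
f_i=0\ \text{ if $i$ has label $+$},\qquad
f_i=f_{i+1}\ \text{ if $i$ has label $0$},\qquad
f_{i+1}=0\ \text{ if $i$ has label $-$}.
\]
\end{lemma}

\begin{proof}
Write $[P]$ for $1$ if the statement $P$ holds and $0$ otherwise. By Definition~\ref{def:arc},
\[
\delta_i(f)=\bigl([\rho(i)<0]\,f_i-[\gamma(i)<0]\,f_{i+1},\ \ [\rho(i)>0]\,f_{i+1}-[\gamma(i)>0]\,f_i\bigr).
\]
At a shared endpoint this is zero, and the stated equation, $f_p=0$ or $f_{q+1}=0$, holds by convention. At any other node, $\gamma(i)$ and $\rho(i)$ are not both zero. If the label is $0$, one entry is $\pm(f_i-f_{i+1})$ and the other is zero. If the label is $+$, then $\gamma(i)\ge0\ge\rho(i)$, so $f_i$ appears and $f_{i+1}$ does not. If the label is $-$, then $f_{i+1}$ appears and $f_i$ does not.
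\end{proof}

\begin{proposition}\label{prop:hom}
The dimension of $\Hom(X,Y)$ is the number of times $\pmw$ occurs as a pair of adjacent letters in $w(\gamma,\rho)$.
\end{proposition}

\begin{proof}
If $p\ge q$, both numbers are zero. Otherwise, the nodes with nonzero labels cut the vertices $p+1,\ldots,q$ into blocks $\{i+1,\ldots,j\}$, one for each two consecutive such nodes $i<j$. By Lemma~\ref{lem:equations}, $f\in\ker\delta$ if and only if $f$ is constant on each block and vanishes on those blocks for which $i$ has label $-$ or $j$ has label $+$. This leaves one free parameter for each occurrence of $\pmw$.
\end{proof}

\section{Extensions between bricks}\label{sec:ext}

We now find $\Ext^1_R(X,Y)$ by counting the equations of Lemma~\ref{lem:equations}. Each defining relation of $R$ involves only the two arrows at one node. Hence $Z=\bigoplus_{i=1}^{n-1}Z_i$, where $Z_i$ consists of the pairs $(c_{a_i},c_{a_i^*})$ satisfying the two relations at $i$.

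\begin{lemma}\label{lem:local}
If $i$ is not a contested endpoint, then $\delta_i\colon C\to Z_i$ is surjective.
\end{lemma}

\begin{proof}
Let $B$ be the algebra of the quiver $i\rightleftarrows i+1$ with both $2$-cycles equal to zero, and let $X'$ and $Y'$ be the restrictions of $X$ and $Y$ to this quiver. Applying \eqref{eq:complex} to $B$ gives $\coker\delta_i\cong\Ext^1_B(X',Y')$. The two $B$-modules $K\rightleftarrows K$ in which one arrow acts as $1$ and the other as $0$ are both projective and injective. So $X'$ is projective if $l(\gamma)<i<r(\gamma)$, and $Y'$ is injective if $l(\rho)<i<r(\rho)$. In the remaining cases, either one of $X'$ and $Y'$ is zero, or $i$ is a shared endpoint and $X'=Y'$ is simple. As $B$ has no loops, $\Ext^1_B(X',Y')=0$ in every case.
\end{proof}

\begin{proposition}\label{prop:ext}
The dimension of $\Ext^1_R(X,Y)$ is the number of times $\mpw$ occurs as a pair of adjacent letters in $w(\gamma,\rho)$.
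\end{proposition}

\begin{proof}
If $p\ge q$, then $C=0$, so $Z_i=0$ unless $i$ is a contested endpoint. At a contested endpoint, exactly one of $c_{a_i}$ and $c_{a_i^*}$ can be nonzero and the relations hold automatically, so $Z_i\cong K$. This agrees with Definition~\ref{def:word}.

Suppose $p<q$, and write $w=w(\gamma,\rho)$. By Lemma~\ref{lem:local}, $\dim Z=\sum_i\operatorname{rank}\delta_i$. By Lemma~\ref{lem:equations}, each of the $q-p-1$ nodes strictly between $p$ and $q$ contributes $1$ to this sum. The node $p$ contributes $1$ if its label is $-$, the node $q$ contributes $1$ if its label is $+$, and there are no other contributions. Since $\dim C=q-p$, we obtain
\[
\dim\Ext^1_R(X,Y)-\dim\Hom(X,Y)=\dim Z-\dim C=[w\text{ begins with }{-}]+[w\text{ ends with }{+}]-1.
\]
The two kinds of sign change alternate along $w$, so the right-hand side is the number of occurrences of $\mpw$ minus the number of occurrences of $\pmw$. Now apply Proposition~\ref{prop:hom}.
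\end{proof}

\begin{example}\label{ex:word}
The arcs in Figure~\ref{fig:word} have $p=1$, $q=5$, and sign word ${-}{+}{-}$. The equations at the nodes $1,2,3,4$ are $f_2=0$, $f_2=f_3$, $f_3=f_4$, and $f_4=0$, and the node $5$ imposes no condition. The unknown $f_5$ is free and one equation is redundant, so $\Hom(X,Y)$ and $\Ext^1_R(X,Y)$ are both one-dimensional. These are the modules of \cite[Example~5.7]{HY24}.
\end{example}

\begin{figure}[ht]
\begin{tikzpicture}[x=1.5cm,y=1cm]
\draw[very thick,blue] plot[smooth] coordinates {(0,0) (1,-0.6) (2,-0.75) (3,0.7) (4,0.65) (5,0)};
\draw[very thick,dashed,orange] plot[smooth] coordinates {(1,0) (2,-0.35) (3,0.3) (4,-0.45) (5,0)};
\foreach \i in {0,...,5} {\fill (\i,0) circle (2.2pt); \node at (\i,-1.25) {\small $\i$};}
\node[blue] at (0.4,-0.6) {$\gamma$};
\node[orange] at (4.6,-0.55) {$\rho$};
\node at (-0.8,-1.25) {\small node};
\node at (-0.8,-1.75) {\small label};
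\node at (1,-1.75) {$-$};
\node at (2,-1.75) {$0$};
\node at (3,-1.75) {$0$};
\node at (4,-1.75) {$+$};
\node at (5,-1.75) {$-$};
\end{tikzpicture}
\caption{The arcs and labels of Example~\ref{ex:word}.}\label{fig:word}
\end{figure}

\section{Weak exceptional sequences}\label{sec:weak}

In this section, we translate the absence of sign changes into geometry and deduce the classification. The following restates \cite[Definitions~6.3 and~6.5]{HY24}.

\begin{definition}\label{def:clockwise}
A pair of arcs $(\rho,\gamma)$ is \emph{clockwise} if the arcs have representatives which satisfy one of the following.
\begin{enumerate}
\item They are disjoint.
\item They meet only at a shared left endpoint, near which $\rho$ runs below $\gamma$.
\item They meet only at a shared right endpoint, near which $\rho$ runs above $\gamma$.
\end{enumerate}
A sequence $(\gamma_k,\ldots,\gamma_1)$ in $\arc(n)$ is a \emph{clockwise-ordered arc diagram} if $(\gamma_t,\gamma_s)$ is clockwise for all $s<t$. The set of these sequences is denoted $\arc_{cw}(n,k)$.
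\end{definition}

\begin{lemma}\label{lem:clockwise}
The pair $(\rho,\gamma)$ is clockwise if and only if $w(\gamma,\rho)$ has no change of sign.
\end{lemma}

\begin{proof}
Both conditions hold if $p>q$ and both fail if $p=q$, so let $p<q$. By the intermediate value theorem, the pair is clockwise if and only if there are representatives with
\[
\text{(a) }\ \gamma>\rho\text{ on }(p,q]\qquad\text{or}\qquad\text{(b) }\ \gamma<\rho\text{ on }[p,q).
\]
If (a) holds, then $q$ is not shared and $\gamma\ge\rho$ on $[p,q]$, so no label is $-$. Conversely, suppose no label is $-$. Choose representatives that are linear between consecutive nodes, with $\gamma(i)\in\{2,0,-1\}$ and $\rho(i)\in\{1,0,-2\}$ at the nodes. Then $\gamma(p)\ge\rho(p)$, and $\gamma(i)>\rho(i)$ at every node of $(p,q]$, so (a) holds. A half-turn of the plane exchanges (a) with (b) and negates all labels. Thus (b) can be achieved if and only if no label is $+$.
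\end{proof}

\begin{theorem}[{\cite[Theorem~6.9]{HY24}}]\label{thm:main}
For every $S\subseteq\{2,\ldots,n-1\}$ and every $k$, the assignment $(X_k,\ldots,X_1)\mapsto(\sigma(X_k),\ldots,\sigma(X_1))$ is a bijection
\[
\weak(\Pi(A_n,S),k)\longrightarrow\arc_{cw}(n,k).
\]
\end{theorem}

\begin{proof}
The terms of a weak exceptional sequence are bricks, so by Proposition~\ref{prop:bricks} we need only test Definition~\ref{def:weak} on the modules $M(\gamma)$. Since $w(\gamma,\gamma)=\pmw$, Propositions~\ref{prop:hom} and~\ref{prop:ext} and Lemma~\ref{lem:central}(2) show that each $M(\gamma)$ satisfies condition (1). For condition (2), let $X=M(\gamma)$ and $Y=M(\rho)$. Then
\begin{align*}
\Hom(X,Y)=0=\Ext^1_\Lambda(X,Y)
&\iff\Hom(X,Y)=0=\Ext^1_R(X,Y)&&\text{(Lemma~\ref{lem:central})}\\
&\iff w(\gamma,\rho)\text{ has no change of sign}&&\text{(Propositions~\ref{prop:hom}, \ref{prop:ext})}\\
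&\iff(\rho,\gamma)\text{ is clockwise}&&\text{(Lemma~\ref{lem:clockwise})}.\qedhere
\end{align*}
\end{proof}

We finish with the application to lengths. The use of Euler's formula and the extremal example are taken from \cite{HY24}. Where that paper argues for planarity by excluding a subgraph $K_{3,3}$, we write down a drawing. Compare \cite[Proposition~3.2]{Rea15} for noncrossing arc diagrams.

\begin{corollary}[{\cite[Corollary~6.11]{HY24}}]\label{cor:length}
The longest weak exceptional sequences over $\Pi(A_n,S)$ have length $\max\{1,2n-2\}$.
\end{corollary}

\begin{proof}
The case $n=1$ is clear, so let $n\ge2$. View a clockwise-ordered arc diagram as a graph on the $n+1$ nodes. This graph is simple because no two arcs share both endpoints, and bipartite because no endpoint is contested. If it is planar, Euler's formula bounds the number of arcs by $2(n+1)-4=2n-2$.

To draw it in the plane, put $\varepsilon_\gamma(j)=\sgn\gamma(j)$ for nodes $j$ in the domain of $\gamma$, and $\varepsilon_\gamma(j)=0$ for other nodes. For a node $i$, let $(j_0,\ldots,j_n)=(i,i+1,\ldots,n,i-1,i-2,\ldots,0)$. Represent each arc $\gamma$ by the function that is linear between consecutive nodes and has
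\[
\gamma(i)=\sum_{m=0}^n3^{-m}\varepsilon_\gamma(j_m)\qquad\text{for }l(\gamma)<i<r(\gamma).
\]
This number has sign $\varepsilon_\gamma(i)$, and two such numbers are ordered as their first differing coefficients are. Now take two arcs of the diagram with $p<q$. By Lemma~\ref{lem:clockwise}, we may name them so that $\varepsilon_\gamma\ge\varepsilon_\rho$ on $[p,q]$. The inequality is strict at each of $p$ and $q$ that is not shared, and at most one of them is shared. Let $p<i<q$. If $q$ is not shared, the first $j_m$ at which $\varepsilon_\gamma$ and $\varepsilon_\rho$ differ lies in $[i,q]$. If $q$ is shared, both functions vanish from $q$ onward, so this $j_m$ lies in $[p,q]$. In both cases $\gamma(i)>\rho(i)$. By linearity, the two arcs meet at most in a shared endpoint, so the drawing is planar.

For sharpness, let $0\le i\le n-2$. Let $\alpha_i$ run from $i$ to $n$ above all intermediate nodes, and let $\beta_i$ run from $i$ to $n-1$ below all intermediate nodes. In the sequence $(\beta_{n-2},\ldots,\beta_0,\alpha_0,\ldots,\alpha_{n-2})$, a pair of two $\alpha$'s or of two $\beta$'s has sign word ${-}{-}$, and a mixed pair has only the letter $+$ in its sign word. This is therefore a clockwise-ordered arc diagram of length $2n-2$, and Theorem~\ref{thm:main} completes the proof.
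\end{proof}

\end{document}
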